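# A Testing Theorem for Singular Radon Transforms with Kernels Associated to Negative Powers of Real-Analytic Functions

Claude

*Autonomous unpublished manuscript*

## 1. Introduction and theorems for the truncated operators.

Suppose that $b(y)$ is real-analytic near the origin in $\mathbb R^n$, with $b(0)=0$ and $b\not\equiv0$. Write $\delta_0$ for the supremum of those $\delta$ for which $|b|^{-\delta}$ is integrable near the origin. Resolution of singularities shows that $\delta_0$ is rational. It also shows that the integral of $|b|^{-\delta_0}$ over the part of a small ball where $|b|>s$ is comparable to $(\log 1/s)^{m_0}$ as $s\to0$. The positive integer $m_0$ is called the multiplicity.

Let $\gamma(x,y)$ be a real-analytic map from a neighborhood of the origin in $\mathbb R^d\times\mathbb R^n$ to $\mathbb R^d$, with $\gamma(x,0)=x$. Our subject is the operator
$$Tf(x)=\int_{\mathbb R^n} f(\gamma(x,y))\,\alpha(x,y)\,m(y)\,|b(y)|^{-\delta_0}\,dy \tag{1.1}$$
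where $\alpha$ is a cutoff function and $m$ is bounded.

Greenblatt [G] introduced these operators for $\gamma(x,y)=x-h(y)$. Under derivative and cancellation conditions he proved $L^2$ boundedness when $m_0=1$. When $m_0>1$, resolving the kernel produces multiparameter singular Radon transforms, which are often unbounded. He therefore left open what the correct general notion of singular integral should be, and treated $h(y)=y$ under hypotheses on the Newton polyhedron of $b$.

The multiparameter theory goes back to Nagel and Wainger [NW] and Ricci and Stein [RS], and it has results of two kinds. The first kind concerns a whole class of kernels at once. Building on [CNSW], Street and Stein [St], [SS] found a bracket condition on $\gamma$ under which every product kernel gives a bounded operator, and Zhang [Z] proved it necessary. A particular kernel may still give a bounded operator when this condition fails.

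The second kind concerns one kernel, usually $1/(y_1\cdots y_n)$, and an operator which commutes with translations. See [CWW1] and [PY] for $n=2$, [CWW2] and [CHKY] for $n=3$, [K] for families of polynomials in any number of variables, and [VW] for $L^2$ theorems on the Heisenberg group. These results rely on the Fourier transform, and already for $n=3$ the Newton polyhedron does not determine the answer [CWW2]. We know of no earlier criterion for an individual kernel and a general $\gamma$.

We give such a criterion, for every $b$, every multiplicity, every $\gamma$, and every $1<p<\infty$. It shows in particular that an $L^2$ bound implies all the $L^p$ bounds.

**The kernels and the test sets.**

We require $m$ to be built from real-analytic functions in the following sense.

**Definition 1.1.** The function $m(y)$ is *elementary* if it is a finite sum of bounded functions of the form $c\,1_\Sigma\,|f_1|^{s_1}\cdots|f_k|^{s_k}$. Here $c$ is real, the $f_i\not\equiv0$ are real-analytic near the origin, the $s_i$ are rational, and $\Sigma$ is the set where certain of the $f_i$ are all positive.

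For example, $\operatorname{sgn}b(y)$ and $y_1/|y|$ are elementary. We assume throughout that $m$ is elementary, and that $\alpha$ is real-valued, Lipschitz and subanalytic. Thus $\alpha$ can be a real-analytic function times a piecewise polynomial cutoff. In this paper "subanalytic" means globally subanalytic. No cancellation is assumed.

Fix a factorization $b=b_1\cdots b_q$ into real-analytic functions vanishing at the origin; $q=1$ is allowed. Let $\eta$ be $0$ on $[0,1]$, linear on $[1,2]$, and $1$ on $[2,\infty]$. For $\epsilon\in(0,\frac12]^q$, let $T_\epsilon$ be (1.1) with the factor $\prod_j\eta(|b_j(y)|/\epsilon_j)$ inserted. Put
$$A_p(s)=\sup\{\|T_\epsilon\|_{L^p\to L^p}:\ \epsilon\in[s,\tfrac12]^q\}.$$
Taking absolute values gives $A_p(s)\le C(\log 1/s)^{m_0}$.

**Definition 1.2.** Let $X_1,\dots,X_\ell$ be vector fields on an open set $U\subset\mathbb R^d$. A *flow box of length $N$* is a subset of $U$ of the form
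$$B=\{e^{t_NX_{i_N}}\cdots e^{t_1X_{i_1}}x:\ t\in R\},$$
where $R$ is a product of closed intervals, some of which may be points.

Given the vector fields and $N$, let $\mathcal T(s)$ be the least constant for which
$$|\langle T_\epsilon1_B,1_{B'}\rangle|\le\mathcal T(s)\,(|B|+|B'|) \tag{1.2}$$
holds for all $\epsilon\in[s,\frac12]^q$ and all flow boxes $B,B'$ of length $N$. Hölder's inequality gives $\mathcal T(s)\le A_p(s)$ for $1\le p\le\infty$. Our main theorem reverses this inequality.

**Theorem 1.1.** *Given $\gamma$, $b_1,\dots,b_q$ and $m$, there are real-analytic vector fields $X_1,\dots,X_\ell$ near the origin and an integer $N$ with the following property. If $\alpha$ is supported sufficiently near the origin, then there is an integer $\kappa$ with $0\le\kappa\le m_0$ such that for every $1<p<\infty$*
$$1+A_p(s)\ \sim\ 1+\mathcal T(s)\ \sim\ (\log 1/s)^\kappa,\qquad 0<s\le\tfrac12. \tag{1.3}$$

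The implied constants do not depend on $s$. The $X_i$ are the coordinate vector fields together with finitely many Taylor coefficients of $\gamma$, computed in coordinates that resolve the kernel; see (4.1). The case $\kappa=0$ gives the following.

**Theorem 1.2.** *In the setting of Theorem 1.1, the following are equivalent.*

*(a) The $T_\epsilon$ are uniformly bounded on $L^p$ for every $1<p<\infty$.*

*(b) The $T_\epsilon$ are uniformly bounded on $L^p$ for one $p\in[1,\infty]$.*

*(c) $A_p(s)=o(\log 1/s)$ as $s\to0$ for one $p\in[1,\infty]$.*

*(d) $|\langle T_\epsilon1_B,1_{B'}\rangle|\le C(|B|+|B'|)$ for all $\epsilon$ and all flow boxes of length $N$.*

*When they hold, $T_{(s,\dots,s)}$ converges strongly on $L^p$ as $s\to0$, for every $1<p<\infty$.*

Condition (d) is a weak boundedness property in the sense of David and Journé [DJ], imposed on one finite-dimensional family of sets. It is the cancellation condition that makes (1.1) a singular integral. No analogue of $T1\in BMO$ is needed.

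The proof runs as follows. Let $D_\tau$ be a product of Littlewood–Paley operators along the $X_i$, each with its own scale $\tau_i$. We show that $T_\epsilon D_\tau$ is a polynomial in $\log\tau$ and $\log\epsilon$ whose coefficients are well-behaved operators. The logarithms are large, and the hypothesis says only that the terms cancel. We prove a Łojasiewicz inequality which turns this into a quantitative statement: up to an error $2^{-\delta l}$ on $L^2$, the logarithms may be replaced by numbers of size $l^C$. Interpolation then gives the $L^p$ bounds.

Several ingredients come from earlier work. Independent scales for the vector fields appear in [Ch] and [SS], and we use the maximal theorem of [SS]. Lemma 3.3 is a form of the smoothing estimates of [CNSW] and [St]. The volume estimates follow the pattern of [NSW] and [TW], and the final interpolation follows [DR].

## 2. The theorem for principal values, and examples.

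A principal value could be bounded without its truncations being uniformly bounded. The next theorem covers this situation.

**Theorem 2.1.** *Let $\alpha$ be as in Theorem 1.1. Suppose that for each $f\in C_c^1$, the functions $T_{(s,\dots,s)}f$ converge weakly in $L^2$ as $s\to0$, and call the limit $Tf$. If the estimate $\|Tf\|_p\le C_p\|f\|_p$ holds for one $p\in[1,\infty]$, then it holds for every $1<p<\infty$.*

**Example 1.** Take $b_j=y_j$ and $m=\operatorname{sgn}(y_1\cdots y_n)$. Then $T$ is the multiple Hilbert transform along the variable surface $\gamma(x,\cdot)$, and $m_0=n$. The limit in Theorem 2.1 exists, because the part of a Lipschitz function that is odd in every $y_j$ is $O(\min_j|y_j|)$. All three theorems apply, for every $n$, $d$ and $\gamma$.

**Example 2.** Let $h$ be a real-analytic map into any Lie group, with $h(0)$ the identity, and take $\gamma(x,y)=x\,h(y)$. A left-invariant operator with compactly supported kernel is bounded exactly when its localization is. So the resulting convolution operators are bounded on every $L^p$, $1<p<\infty$, as soon as they are bounded on $L^2$.

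**Example 3.** Take $\gamma((x,x'),y)=(x-y,\,x'+\phi(x,y))$, where $\phi(x,0)=0$. Plancherel's theorem and de Leeuw's restriction argument in $x'$ give the following. If the oscillatory singular integrals with kernels $e^{i\lambda\phi(x,y)}\alpha(x,y)m(y)|b(y)|^{-\delta_0}$ are bounded on $L^2$ uniformly in $\lambda$ and in the truncation, then the same is true on $L^p$ for $1<p<\infty$.

**Limits of the theorems.**

Our results are local. They also do not contain the theorems of [G], whose kernels satisfy only differential inequalities and cancellation conditions. The next two examples show that neither the structure of $m$ nor the criticality of the exponent can be dropped. In both, $\chi\geq0$ is an even Lipschitz cutoff with $\chi(0)=1$, and we omit the cutoff in $x$.

**Example 4.** Let $b=y_1y_2$, $q=1$, $\gamma=x-y_1y_2$ and $\alpha=\chi(y_1)\chi(y_2)$. Use the kernel $g(b)/b$ with $g$ even. The operator is convolution with $g(x)w(x)/x$, where $w(x)=\int\chi(t)\chi(x/t)\,dt/|t|$. Near $0$ we have $w\sim\log(1/|x|)$ and $|xw'|\le C$.

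Let $k_j(x)=2^{-j}\lambda_j^{1/2}\psi(x)\cos(\lambda_jx^2)$, where $\lambda_j=2^{j^2}$ and $\psi$ is an odd bump supported in $1\le|x|\le2$. Then $|\widehat{k_j}|\le C2^{-j}$. Testing on intervals of length $c/\lambda_j$ shows that the $L^p$ convolution norms of the $k_j$ tend to infinity for $p<2$. Define $g$ by
$$g(x)w(x)/x=\sum_j2^{a_j}k_j(2^{a_j}x),$$
where the $a_j\geq\|k_j\|_{C^1}$ increase rapidly. Then $|g|+|xg'|\le C$, so the kernel is odd in each variable and obeys the size and first derivative bounds of a product kernel. Its truncations are uniformly bounded on $L^2$, and on no other $L^p$.

**Example 5.** Let $b=y_2-y_1^2$, so that $\delta_0=1$. Take $\gamma=x-y$, $\alpha=\chi(y_1)\chi(b)$, and the kernel $\operatorname{sgn}(b)|b|^{-5/4}$. The truncated multipliers are products of a factor $O(|\xi_2|^{1/4})$ and a factor $O(|\xi_2|^{-1/2})$, and are uniformly bounded. Testing on small discs shows that uniform $L^p$ bounds fail for $p<4/3$.

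## 3. Lemmas on constructible functions and averaging operators.

From now on $C$ and $\delta$ are positive constants which may change from line to line. An unmarked $\|\cdot\|$ is the norm of $L^2$ or of an operator on $L^2$.

**Constructible functions.**

A function on a subanalytic set is *constructible* if it is a finite sum of products of subanalytic functions and logarithms of positive subanalytic functions. We use three known facts.

(A) If $g(z,t)$ is constructible, and integrable in $t$ for each $z$, then $\int g(z,t)\,dt$ is constructible [CM1, Theorem 1.3].

(B) Let finitely many subanalytic functions on a subanalytic set $Z$ be given. Then $Z$ is a finite union of images of cubes $(0,1)^D$, $D\geq0$, on which each function becomes either zero or a monomial with integer exponents times a function analytic and nonvanishing near $[0,1]^D$. This is Hironaka's rectilinearization; apply [BM, Theorems 0.2 and 4.4] to the graph of the functions in a product of projective lines.

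(C) Let $\Psi$ range over a subanalytic family of analytic maps from a fixed box $R\subset\mathbb R^k$ to $\mathbb R^d$. Then $|\Psi(R)|$ is at most $C$ times the supremum of the $d\times d$ minors of $D\Psi$. If $k=d$ and $\det D\Psi$ does not vanish, then $|\Psi(R)|\geq C^{-1}\int_R|\det D\Psi|$.

Both parts of (C) follow from the area formula and the uniform bound on the number of components in a subanalytic family [D]. For the first part, apply the area formula on the image of a subanalytic section of $\Psi$. That image has bounded $d$-dimensional measure by the Cauchy–Crofton formula.

The next lemma is our Łojasiewicz inequality; its main point is (3.1). For related results on the boundedness and the suprema of constructible functions see [CM2] and [BSV].

**Lemma 3.1.** *Let $Z$ be subanalytic and let $e:Z\to(0,\frac12]$ be subanalytic. Let $E=\sum_kc_kg_k$ be a finite sum, where each $g_k$ is bounded and constructible and each $c_k$ is a product of logarithms of positive subanalytic functions. Suppose that $E^*(s)=\sup\{|E(z)|:e(z)\geq s\}$ is finite for each $s>0$. Then there is an integer $\kappa\geq0$ such that $1+E^*(s)\sim(\log 1/s)^\kappa$, and for all $z\in Z$ and $l\geq1$,*
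$$|E(z)|\le Cl^C\Big(\log\frac1{e(z)}\Big)^\kappa\Big(\max_k|g_k(z)|+2^{-l}\Big). \tag{3.1}$$

**Proof.** By (B) we may assume $Z=(0,1)^D$, provided that at the end we take the largest of the resulting $\kappa$. Put $v_i=\log(1/z_i)$. Each of our functions now has the form $\sum_\beta v^\beta h_\beta(z)$, where $h_\beta$ is a monomial with integer exponents times a function analytic near the closed cube.

With the other variables fixed, such a function has a unique asymptotic expansion in the terms $z_i^av_i^{a'}$. Using this in each variable in turn shows that the $h_\beta$ are uniquely determined. If the function is bounded, the coefficients with $a<0$ or $a=0<a'$ must vanish. So for the $g_k$, each $h_\beta$ is analytic, and is divisible by $z_i$ whenever $\beta_i>0$. In particular the $g_k$ are Hölder continuous of order $\frac12$ on the closed cube.

It follows that the coefficients $h_\beta$ of $E$ are analytic too. For each $i$ with $\beta_i>0$, split $h_\beta$ into its value at $z_i=0$ and a multiple of $z_i$. Absorb the factors $z_iv_i^{\beta_i}$ into the coefficients. This gives
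$$E=\sum_\beta v^\beta H_\beta(z), \tag{3.2}$$
where $H_\beta$ is Hölder of order $\frac12$ and does not depend on $z_i$ when $\beta_i>0$.

Let $I_0$ be the set of $i$ for which $z_i$ divides $e$. Then $L=\log(1/e)\sim1+\sum_{i\in I_0}v_i$. If $i\notin I_0$, then $E$ stays bounded as $z_i\to0$. Hence the terms of (3.2) with $\beta_i>0$ add up to zero, and we delete them. Let $\kappa$ be the largest $|\beta|$ among the remaining nonzero terms, or $0$ if there are none. Then $|E|\le CL^\kappa$.

Suppose $\kappa>0$. Choose a nonzero term with $|\beta|=\kappa$, and let $I$ be the support of $\beta$. Fix the $z_i$ with $i\notin I$ so that $H_\beta\neq0$, and put $v_i=\lambda s_i$ for $i\in I$. As $\lambda\to\infty$, $\lambda^{-\kappa}E$ tends to a polynomial in the $s_i$ whose coefficient of $s^\beta$ is nonzero. For suitable $s_i>0$ we therefore have $|E|\sim\lambda^\kappa\sim L^\kappa$. This proves the assertion about $E^*$.

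For (3.1), fix $z$ and $l$, and put $\sigma=\max_k|g_k(z)|$ and $I=\{i:v_i>2l\}$. Let $z'$ be any point obtained from $z$ by replacing each $v_i$, $i\in I$, with a number $v_i'\in[2l,3l]$. Then $|z-z'|^{1/2}\le C2^{-l}$ and $|c_k(z')|\le Cl^C$. So
$$|E(z')|\le Cl^C(\sigma+2^{-l}).$$
The polynomial $P(v')=\sum_\beta v'^\beta H_\beta(z)$ differs from $E(z')$ by at most $Cl^C2^{-l}$, so it obeys the same bound. As a polynomial in the $v'_i$ with $i\in I\cap I_0$, it has degree at most $\kappa$, and this bound holds on a cube of side $l$. The point $v$ lies within $CL$ of that cube, and $P(v)=E(z)$. This gives (3.1). ∎

**Averaging operators.**

Let $Q$ be a cube $[-1,1]^k$ and let $\Pi$ be a compact set of parameters. A *family* is a map $\Gamma(x,t,p)\in\mathbb R^d$, real-analytic near $\{0\}\times Q\times\Pi$, such that $\Gamma(x,t,p)=x$ whenever $t=0$ or $p\in\Pi$. An *averaging operator* for the family is
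$$Sf(x)=\int_Qa(x,t)\,f(\Gamma(x,t,p))\,dt.$$
Here $p$ is near $\Pi$, and $a$ is Lipschitz and supported where $t\in Q$ and $x$ is small. Products and adjoints of averaging operators are averaging operators, for the product family and the inverse family.

Fix $p_0\in\Pi$. Let $\mathcal O$ be the Noetherian ring of analytic germs in $(x,p)$ at $(0,p_0)$, and let $\mathfrak m$ be its maximal ideal. We identify vector fields in $x$, depending on $p$, with elements of $\mathcal O^d$. Put $U(t)f=f\circ\Gamma(\cdot,t,p)$, and define vector fields by
$$V_j(t)=U(t)^{-1}\partial_{t_j}U(t).$$
Let $\mathcal L(\Gamma)$ be the $\mathcal O$-module generated by all $hV_j(t)h^{-1}$, where $t\in Q$ and $h$ is in the group generated by the $U(t')$, $t'\in Q$. The inverse family has the same module. The module of a product contains the modules of its factors.

We will often use the following *closure principle*. Let $\mathcal N\subset\mathcal O^d$ be a submodule, and let $Z(t)$ depend analytically on $t$ in a box. Then $Z(t)\in\mathcal N$ for all $t$ if and only if all derivatives of $Z$ at one point lie in $\mathcal N$. In that case all derivatives and integrals of $Z(t)$ lie in $\mathcal N$. Moreover, locally in $t$, $Z$ is a combination of the generators of $\mathcal N$ with coefficients analytic in $(x,p,t)$.

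Indeed, by Krull's intersection theorem $\mathcal N$ is the intersection of the modules $\mathcal N+\mathfrak m^k\mathcal O^d$, and these have finite codimension. This proves the first two assertions. The last holds near a point $t_1$ modulo every power of the ideal $(t-t_1)$, and Krull's theorem applies again in the ring of germs in $(x,p,t)$.

Choose finitely many of the fields $hV_j(t)h^{-1}$ that generate $\mathcal L(\Gamma)$. Let $M(x,p)$ be the largest absolute value of a determinant of $d$ of them. Other generators give a comparable function. For $\mathbf t\in Q^{2N}$ put
$$\mathbf U(\mathbf t)=U(t_1)^{-1}U(t_2)\cdots U(t_{2N-1})^{-1}U(t_{2N}),\qquad \tilde V_j=(\partial_j\mathbf U)\mathbf U^{-1}.$$
If $\mathbf Uf=f\circ\Psi$, then $\partial_j\Psi=(D_x\Psi)\tilde V_j$ and $\det D_x\Psi\sim1$.

**Lemma 3.2.** *The following hold for $(x,p)$ near $(0,p_0)$.*

*(a) Fix $Z\in\mathcal L(\Gamma)$. Every determinant formed from the fields $\tilde V_j$ and $\mathbf UZ\mathbf U^{-1}$ is $O(M(x,p))$, for $\mathbf t$ in a complex neighborhood of $Q^{2N}$.*

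*(b) If $N$ is large enough, there is a finite set of points $\mathbf t\in Q^{2N}$ such that for each $(x,p)$, one of the determinants of the $\tilde V_j(\mathbf t)$ has absolute value $M(x,p)$.*

**Proof.** The fields in (a) lie in $\mathcal L(\Gamma)$, so (a) follows from the closure principle. For (b), take $d$ generators $h_iV_{j_i}(t_i)h_i^{-1}$ and consider the word
$$\prod_{i=1}^dh_iU(t_i)^{-1}U(t_i')h_i^{-1}.$$
Where $t_i'=t_i$ for all $i$, each block is the identity, and the derivative in the $j_i$-th component of $t_i'$ is the $i$-th generator. Since $U(0)=1$, any word is a specialization of a sufficiently long alternating word. ∎

**Lemma 3.3.** *Suppose $Z_1,\dots,Z_k$ belong to $\mathcal L(\Gamma)$ at every $p_0\in\Pi$. Consider those $p$ near $\Pi$ for which they span $\mathbb R^d$ at each point of a small ball about the origin. Let $S$ be an averaging operator whose amplitude has Lipschitz norm at most $1$. Let $B,B_0,\dots,B_k$ be operators with $\|B\|\le1$ and $\|B_i\|\le\sigma$.*

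*(a) If $B=B_0+\sum Z_iB_i$, then $\|SB\|\le C\sigma^\delta$.*

*(b) If $B=B_0+\sum B_iZ_i$, then $\|BS\|\le C\sigma^\delta$.*

*The constants do not depend on $p$.*

**Proof.** Part (b) follows from (a) by taking adjoints. By compactness it is enough to prove (a) near one $p_0$. The spanning hypothesis gives $M>0$. Take $N$ as in Lemma 3.2, and write
$$(S^*S)^Nf(x)=\int\tilde a(x,\mathbf t)\,f(\Psi(x,\mathbf t))\,d\mathbf t.$$
Here $\tilde a$ is Lipschitz and vanishes on the boundary of $Q^{2N}$. Put
$$J=M^{-2}\sum_I\big(\det(\tilde V_j)_{j\in I}\big)^2.$$
By Lemma 3.2, the functions $\mathbf t\mapsto J$ are uniformly bounded on a complex neighborhood of $Q^{2N}$, and each has maximum at least $1$ on $Q^{2N}$. By Montel's theorem, at every point some derivative of $J$ of bounded order is bounded below, uniformly in $(x,p)$. The sublevel set form of van der Corput's lemma then gives $|\{\mathbf t:J\le2\rho\}|\le C\rho^\delta$ for $0<\rho\le1$.

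Write $(S^*S)^N=S'+S''$, where $S'$ has amplitude $\tilde a\,\eta(J/\rho)$. The Cauchy–Schwarz inequality gives $\|S''\|\le C\rho^\delta$.

By Cramer's rule and Lemma 3.2(a), we have $J\,\mathbf UZ_i\mathbf U^{-1}=\sum_jh_j\tilde V_j$, where the $h_j$ and their $\mathbf t$-derivatives are bounded. In other words,
$$J\cdot(Z_if)\circ\Psi=\sum_jh_j\,\partial_j(f\circ\Psi).$$
After integrating by parts in $\mathbf t$, the operator $S'Z_i$ has amplitude $O(\rho^{-2})$. Hence $\|S'Z_i\|\le C\rho^{-2}$. By Friedrichs' lemma this estimate also applies when $Z_i$ acts in the sense of distributions. Therefore
$$\|(S^*S)^NB\|\le C(\rho^\delta+\rho^{-2}\sigma).$$
Choose $\rho$ to be a small power of $\sigma$. The lemma now follows from the spectral inequality $\|Sg\|\le\|g\|^{1-1/2N}\|(S^*S)^Ng\|^{1/2N}$. ∎

## 4. Decomposition of the operators.

**Resolving the kernel.**

By Hironaka's theorem [H], in the form stated in [At], there is a proper real-analytic map $\pi$ from a manifold onto a neighborhood of the origin in $\mathbb R^n$, which is an isomorphism off a null set and has the following property. Each point of $\pi^{-1}(0)$ is the center of coordinates $t$ in which $|y|^2$, the $b_j$, the functions $f_i$ occurring in $m$, and the Jacobian of $\pi$ are all monomials times nonvanishing analytic functions.

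In such a chart put $\gamma_t(x)=\gamma(x,\pi(t))$. As in [St] and [SS], define
$$W(x,t)=\Big(\sum_jt_j\partial_{t_j}\gamma_t\Big)(\gamma_t^{-1}x)=\sum_{\nu\neq0}t^\nu X_\nu(x).$$
There are finitely many distinct multiindices $\nu_i$, $i\in I$, with $X_i=X_{\nu_i}\neq0$, such that
$$W(x,t)=\sum_{i\in I}t^{\nu_i}c_i(x,t)X_i(x),\qquad c_i\text{ analytic},\quad c_i(x,0)=1. \tag{4.1}$$
To see this, choose the $t^{\nu_i}X_i$ to generate the module $\mathcal N$ generated by all the $t^\nu X_\nu$ over the germs in $(x,t)$. For any other $\nu$, comparing coefficients of $t^\nu$ expresses $X_\nu$ through the $X_i$ with $\nu_i\le\nu$ and $\nu_i\neq\nu$. So $t^\nu X_\nu\in(t)\mathcal N$, and Krull's theorem gives $W-\sum t^{\nu_i}X_i\in(t)\mathcal N$.

After dilating the coordinates, we may assume all of this holds near $t\in[-1,1]^n$. Finitely many of the cubes $(-\frac12,\frac12)^n$ cover $\pi^{-1}(0)$. Use a subanalytic Lipschitz partition of unity, and split into orthants and into the summands of $m$. Then $T_\epsilon$ becomes a finite sum of *pieces*
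$$f\mapsto\int_{(0,\frac12)^n}f(\gamma_t(x))\,a(x,t)\,t^\beta\prod_{j=1}^q\eta\big(t^{e_j}v_j(t)/\epsilon_j\big)\,\frac{dt}{t_1\cdots t_n}. \tag{4.2}$$
Here $|b_j\circ\pi|=t^{e_j}v_j$ with $v_j>0$ analytic, and $a$ is subanalytic and Lipschitz. By the definition of $\delta_0$ and the boundedness of the summands of $m$, the rational numbers $\beta_i$ are nonnegative. Also $\beta_i=0$ is possible only if $t_i$ divides some $t^{e_j}$.

We list the vector fields as $X_1,\dots,X_\ell$. The first $d$ are the coordinate fields. They are followed by the fields (4.1) of all the pieces, with disjoint index sets $I$. We cut the latter off outside a neighborhood of the origin, so that their flows are complete.

Let $t^{e_0}$ be the monomial of $|\pi(t)|^2$. Since $W$ vanishes where $t^{e_0}=0$, each $t^{\nu_i}$ is divisible by every variable occurring in $t^{e_0}$. So the $t^{\nu_i}$ are small when $\pi(t)$ is small.

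For small $\lambda=(\lambda_i)_{i\in I}$ and $\vartheta\in[-1,1]^n$, let $\Phi(x;\lambda,\vartheta)$ be the time-one map of
$$\frac{dx}{ds}=\sum_{i\in I}\lambda_is^{|\nu_i|-1}c_i(x,s\vartheta)X_i(x). \tag{4.3}$$
By (4.1), $\gamma_t(x)=\Phi(x;(t^{\nu_i}),t)$. We will use three kinds of families.

(F1) The flows $t\mapsto e^{t\tau_iX_i}x$, with parameter $\tau$ near $0$.

(F2) The maps $z\mapsto\Phi(x;(\lambda_iz^{\nu_i}),\vartheta z)$, with parameter $(\lambda,\vartheta)$ near $\{0\}\times[0,1]^n$. Here $\vartheta z$ is the coordinatewise product.

(F3) The maps $(w,\vartheta)\mapsto\Phi(x;(\tau_iw_i),\vartheta)$, with parameter $\tau$ near $0$.

Let $\mathcal L_0$ be the module generated by the $\tau_iX_i$ and their iterated brackets. It is generated by finitely many of these brackets $Z_k(\tau)$, each of which is a monomial in $\tau$ times a fixed vector field. From now on $M(x,\tau)$ denotes the largest absolute value of a determinant of the $Z_k(\tau)$. It is subanalytic, and positive when all $\tau_i>0$. It satisfies
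$$M(x,\tau')\le H^CM(x,\tau)\quad\text{if }H\geq1\text{ and }\tau_i'\le H\tau_i\text{ for all }i. \tag{4.4}$$

**Lemma 4.1.** *The module of (F2) contains each $\lambda_iX_i$. The module of the product of all the flows (F1) is $\mathcal L_0$. The module of any product of families (F1), (F3) and their inverses is contained in $\mathcal L_0$.*

**Proof.** The time-$s$ map of (4.3) is $\Phi(x;(s^{|\nu_i|}\lambda_i),s\vartheta)$. So for (F2),
$$\sum_jz_jV_j(z)=\sum_i\lambda_iz^{\nu_i}c_i(x,\vartheta z)X_i.$$
By the closure principle the coefficient of $z^{\nu_i}$ lies in the module. This coefficient is $\lambda_iX_i$ plus a combination of the $\lambda_{i'}X_{i'}$ with $|\nu_{i'}|<|\nu_i|$. The first assertion follows by induction.

Next, (F1) and (F3) are obtained by solving $\partial_sU_s=U_sY_s$, $U_0=1$, with $Y_s\in\mathcal L_0$. If $Z\in\mathcal L_0$, the $s$-derivatives at $0$ of $U_sZU_s^{-1}$ and $U_s^{-1}ZU_s$ are sums of iterated brackets of elements of $\mathcal L_0$. By the closure principle, these conjugations preserve $\mathcal L_0$. Duhamel's formula now gives
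$$(\partial_jU_1)U_1^{-1}=\int_0^1U_s(\partial_jY_s)U_s^{-1}\,ds\in\mathcal L_0.$$
This proves the third assertion. Finally, the module of the product of the flows contains the $\tau_iX_i$ and is invariant under conjugation by the flows. Differentiating shows that it contains all the brackets. ∎

Only finitely many products of these families will occur, and they do not depend on the small number $r$ that we now fix. We take $r$ so small that Section 3 applies to all of them for $|x|\le Cr$ and $\tau_i,\lambda_i\le r$. Choose $r'\le r$ so that $\theta^{\nu_i}\le r$ on
$$\Theta=\{\theta\in(0,1]^n:\theta^{e_0}\le r'\}.$$
Take the support of $\alpha$ so small that, for $z\in[\frac12,1]^n$, we have $a(x,\theta z)=0$ unless $|x|\le r$ and $\theta\in\Theta$. All our maps move points by $O(r)$. So cutoffs in $x$ can be inserted freely in any product containing a factor with amplitude $a$.

**Littlewood–Paley operators.**

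Let $\phi$ be the tent function on $[-\frac12,\frac12]$ with integral one. Put $A_i(s)f=\int\phi(t)\,f\circ e^{tsX_i}\,dt$. Define $\Delta_i(s)=A_i(s)-A_i(2s)$ for $0<s<r$, and $\Delta_i(r)=A_i(r)$. Integration by parts gives
$$\Delta_i(s)=sX_i\,\Delta_i'=\Delta_i'\,sX_i,\qquad\|\Delta_i'\|\le C,\qquad s<r. \tag{4.5}$$
For $\tau\in(0,r]^\ell$ put $D_\tau=\Delta_1(\tau_1)\cdots\Delta_\ell(\tau_\ell)$. Let $D'_\tau$ be the product in the opposite order.

Write $\Delta_i(s)=A-A'$, with $A'=0$ when $s=r$, and define
$$\tilde\Delta_i(s)=3(A+A')-2(A^2+AA'+A'^2).$$
Then $\Delta_i\tilde\Delta_i=(3A^2-2A^3)-(3A'^2-2A'^3)$. So the sum of these products over $s=r,r/2,r/4,\dots$ is the identity. Let $\mathcal D=\{r2^{-k}:k\geq0\}^\ell$. Inserting these identities into one another gives
$$1=\sum_{\tau\in\mathcal D}D_\tau\tilde D_\tau=\sum_{\tau\in\mathcal D}\tilde D'_\tau D'_\tau, \tag{4.6}$$
where $\tilde D_\tau=\tilde\Delta_\ell\cdots\tilde\Delta_1$ and $\tilde D'_\tau=\tilde\Delta_1\cdots\tilde\Delta_\ell$. Summed in $\tau_\ell$ first, then in $\tau_{\ell-1}$, and so on, these series converge strongly on $L^p$ and on $C_c^1$.

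For $s<r$ the one-dimensional kernel of $\tilde\Delta_i(s)$ has mean zero. Hence each finite sum $\sum_s\pm\tilde\Delta_i(s)$ is the average of the flow of $X_i$ against a compactly supported Calderón–Zygmund kernel, with uniform bounds. By transference [CW], these sums are uniformly bounded on $L^p$. Khintchine's inequality in each index gives, for $1<p<\infty$,
$$\Big\|\Big(\sum_{\mathcal D}|\tilde D_\tau f|^2\Big)^{1/2}\Big\|_p+\Big\|\Big(\sum_{\mathcal D}|(\tilde D'_\tau)^*f|^2\Big)^{1/2}\Big\|_p\le C_p\|f\|_p. \tag{4.7}$$

**The expansion in logarithms.**

Fix a piece (4.2). Let $\chi$ be a Lipschitz piecewise polynomial function supported in $[\frac12,1]^n$, with $\int\chi(z)\,dz/z=1$. Here $dz/z$ means $dz/(z_1\cdots z_n)$. For $\zeta=(\xi,\vartheta,\omega)$ define
$$S(\zeta)f(x)=\int f\big(\Phi(x;(\tau_i\xi_iz^{\nu_i}),\vartheta z)\big)\,\chi(z)\,a(x,\vartheta z)(\vartheta z)^\beta\prod_j\eta\Big(\frac{z^{e_j}v_j(\vartheta z)}{\omega_j}\Big)\frac{dz}z.$$
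Let $\zeta(\theta)$ have coordinates
$$\xi_i=\theta^{\nu_i}/\tau_i,\qquad\vartheta=\theta,\qquad\omega_j=\epsilon_j/\theta^{e_j}.$$
Then the piece (4.2) equals $\int_\Theta S(\zeta(\theta))\,d\theta/\theta$.

Call $\zeta$ *admissible* if it is obtained from $\zeta(\theta)$, for some $\theta\in\Theta$ and some $\epsilon$, by replacing some coordinates with $0$. For admissible $\zeta$, $S(\zeta)$ is an averaging operator for (F2) with $\lambda_i=\tau_i\xi_i\le r$. Its amplitude is uniformly Lipschitz. Put $F(\zeta)=S(\zeta)D_\tau$.

**Lemma 4.2.** *Let $\zeta$ be admissible, let $\zeta_\mu$ be one of its coordinates, and let $\tau,\tau'\in(0,r]^\ell$.*

*(a) If $\zeta_\mu>1$, then $\|F(\zeta)\|\le C\zeta_\mu^{-\delta}$.*

*(b) If $\zeta_\mu\le1$, then $\|F(\zeta)-F(\zeta|_{\zeta_\mu=0})\|\le C\zeta_\mu^\delta$.*

*(c) For every $i$, $\|D'_{\tau'}F(\zeta)\|\le C\min(\tau_i/\tau_i',\ \tau_i'/\tau_i)^\delta$.*

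*(d) The operator $D'_{\tau'}F(\zeta)$ and its adjoint are dominated pointwise by one monotone sublinear operator $\mathcal M$ which is bounded on $L^p$ for $1<p<\infty$.*

**Proof.** Each product to which we apply Lemma 3.3 will include the flows of all the coordinate fields, so the spanning hypothesis will hold. The coordinates $\omega_j$ are trivial in (a) and (b). Indeed $S(\zeta)=0$ when $\omega_j$ is large, and $S(\zeta)$ does not depend on $\omega_j$ when $\omega_j$ is small.

(a) It remains to consider $\xi_i>1$. Then $\tau_i<r$, and (4.5) gives $\Delta_i(\tau_i)=\xi_i^{-1}(\lambda_iX_i)\Delta_i'$. By Lemma 4.1, the module of $S(\zeta)\Delta_1\cdots\Delta_{i-1}$ contains $\lambda_iX_i$. Apply Lemma 3.3(a).

(b) Let $H=\max(1,\max_i\xi_i)$ and $\hat\tau_i=\min(H\tau_i,r)$. Then $\tau_i\xi_iz^{\nu_i}=\hat\tau_iw_i$ with $0\le w_i\le\min(1,\xi_i)$. So the map in $S(\zeta)$ belongs to the family (F3) with parameter $\hat\tau$.

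Setting $\zeta_\mu=0$ changes the amplitude by $O(\zeta_\mu^\delta)$, and moves the point $(w,\vartheta z)$ by at most $\zeta_\mu$. Integrate $\partial_jU=UV_j$ along this segment. By Lemma 4.1 and the closure principle, each $V_j$ is a combination of the $Z_k(\hat\tau)$ with bounded coefficients. Hence, apart from the change of amplitude,
$$S(\zeta)-S(\zeta|_{\zeta_\mu=0})=\sum_kB_kZ_k(\tau),\qquad\|B_k\|\le CH^C\zeta_\mu.$$
Lemma 3.3(b), applied to $D_\tau$, bounds the left side of (b) by $C(H^C\zeta_\mu)^\delta$. By (a) it is also at most $CH^{-\delta}$. A geometric mean of the two bounds proves (b).

(c) If $\tau_i<\tau_i'$, write $\Delta_i(\tau_i)=(\tau_i/\tau_i')(\tau_i'X_i)\Delta_i'$. The product of the factors to its left includes $\Delta_i(\tau_i')$, so the module of that product contains $\tau_i'X_i$. Apply Lemma 3.3(a). If $\tau_i'<\tau_i$, argue in the same way with the factors to the right of $\Delta_i(\tau_i')$ and Lemma 3.3(b).

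(d) We use the following theorem of Stein and Street [SS, Theorem 5.1]. If $\Gamma_t(x)$ is real-analytic near $(0,0)$, $\Gamma_0(x)=x$, and $c$ is small, then
$$\sup_{0<s_1,\dots,s_n\le1}\int_{|t|<c}|f(\Gamma_{(s_1t_1,\dots,s_nt_n)}(x))|\,dt,$$
restricted to small $x$, defines a bounded operator on $L^p$ for $1<p\le\infty$. This handles each $\Delta_i$ and its adjoint.

For each of the finitely many choices of coordinates set to zero, $|S(\zeta)f(x)|$ is at most $C$ times the average of $|f(\Gamma_t(x))|$ over $t\in\prod_j[\theta_j/2,\theta_j]$. Here $\Gamma_t$ is a fixed analytic map, equal to the identity when $t^{e_0}=0$. Cover $\{t\in[0,1]^n:t^{e_0}=0\}$ by finitely many small cubes, centered at points $t^0$ of this set, on which the theorem applies. We may arrange that $t_j\sim1$ on the cube whenever $t_j^0\neq0$.

For $r$ small, these cubes cover $\Theta$. The part of our average lying in one cube is then at most $C$ times an average over a box centered at $t^0$, so the theorem controls it. The adjoint is treated in the same way, using $\Gamma_t^{-1}$. Composing these maximal operators gives $\mathcal M$. ∎

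**Lemma 4.3.** *Let $u=(\log\tau,\log\epsilon)$. There are operators $G_k=\sum_{j\geq1}G_{k,j}$, depending on $\tau$ and $\epsilon$, such that*
$$T_\epsilon D_\tau=\sum_{|k|\le n}u^kG_k. \tag{4.8}$$
*They have the following properties.*

*(a) $\|G_{k,j}\|\le C2^{-\delta j}$.*

*(b) $G_{k,j}$ is an integral of operators $F(\zeta)$ from the various pieces, with $\zeta$ admissible and all $\xi_i\le2^j$, against a signed measure of mass at most $Cj^C$.*

*(c) If $B$ and $B'$ range over a subanalytic family of bounded sets, then $\langle G_k1_B,1_{B'}\rangle$ is a constructible function of $\tau$, $\epsilon$ and the parameters of the family.*

*(d) If $\tau$ is fixed and $\epsilon=(s,\dots,s)$, then $G_k=G_k^0+O_\tau(s^\delta)$ as $s\to0$. The operators $G_k^0$ also satisfy (a)–(c).*

**Proof.** It suffices to treat one piece. Let $\mathsf R_\mu$ act on functions of $\zeta$ by
$$\mathsf R_\mu F(\zeta)=1_{\zeta_\mu\le1}\,F(\zeta|_{\zeta_\mu=0}).$$
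These operators commute. Expanding $\prod_\mu(\mathsf R_\mu+(1-\mathsf R_\mu))$ gives
$$F(\zeta)=\sum_JF_J(\zeta_J)\prod_{\mu\notin J}1_{\zeta_\mu\le1}. \tag{4.9}$$
Here $J$ runs over sets of coordinates, and $F_J$ is obtained by setting the coordinates outside $J$ to zero and applying $\prod_{\mu\in J}(1-\mathsf R_\mu)$.

Let $\mu\in J$. If $\zeta_\mu>1$, Lemma 4.2(a) applies to every term of $F_J$. If $\zeta_\mu\le1$, the terms pair off and Lemma 4.2(b) applies. So at $\zeta=\zeta(\theta)$,
$$\|F_J\|\le C2^{-\delta n_J},\qquad n_J=\max_{\mu\in J}|\log_2\zeta_\mu|, \tag{4.10}$$
with $n_\emptyset=0$.

We now integrate the $J$-th term of (4.9) over $\Theta$. Each $\log\zeta_\mu(\theta)$ is an integer linear form in $(\log\theta,u)$. Among those with $\mu\in J$, choose a maximal set whose parts involving $\log\theta$ are linearly independent, and call these coordinates $\varrho$. Then $\zeta_J$ depends only on $(\varrho,u)$. The integral equals
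$$\int F_J(\zeta_J(\varrho,u))\,V(\varrho,u)\,d\varrho,$$
where $V$ is a constant multiple of the volume of a polyhedron in the remaining coordinates of $\log\theta$. This polyhedron is defined by $\theta\in\Theta$ and by $\zeta_\mu\le1$ for $\mu\notin J$.

The polyhedron is bounded unless $F_J\equiv0$. For if $\beta_i>0$, then $F_J\equiv0$ unless $\vartheta_i$ belongs to $J$, and in that case $\theta_i$ is fixed. If $\beta_i=0$, then $\theta_i$ divides some $\theta^{e_j}$. Since $\omega_j$ is either fixed or at most $1$, $\theta_i$ is bounded below.

By iterated integration, the $(\varrho,u)$-space splits into finitely many polyhedra, defined by inequalities whose linear parts are rational, on each of which $V$ is a polynomial of degree at most $n$. Where the polyhedron in $\log\theta$ is empty we take this polynomial to be zero. Thus
$$V=\sum_ku^kV_k(\varrho,u),$$
where on each polyhedron $V_k$ is a polynomial in $\varrho$ alone. Let $G_k$ be the sum over $J$ of $\int F_JV_k\,d\varrho$. Let $G_{k,j}$ be the part where $j-1\le n_J<j$.

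On that part $|\varrho|\le Cj$. So (a) follows from (4.10), and (b) holds because $F_J$ is a signed sum of operators $F(\zeta)$ with $\zeta$ admissible. For (c), note that $\langle F_J1_B,1_{B'}\rangle$ is an integral of a bounded subanalytic function. In the variables $e^\varrho$, $\tau$ and $\epsilon$, the coordinates $\zeta_J$ are monomials with rational exponents, and $V_k$ is constructible. Two applications of (A) give (c).

For (d), fix $J$. Suppose first that some $\log\zeta_\mu$ with $\mu\in J$, written as a function of $(\varrho,\log\tau,\log s)$, involves $\log s$. Then $n_J\geq\delta(|\varrho|+|\log s|)-C_\tau$, and the contribution of $J$ is $O_\tau(s^\delta)$.

Otherwise $F_J$, as a function of $\varrho$, does not depend on $s$. Also $V_k$ does not depend on $s$ once $|\log s|\geq C_\tau(1+|\varrho|)$. We define the contribution of $J$ to $G_k^0$ by using this eventual value of $V_k$, which is again piecewise polynomial in the same sense. By (4.10) the error is $O_\tau(s^\delta)$, and the proofs of (a)–(c) are unchanged. ∎

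## 5. Proofs of the theorems.

We first show that flow boxes detect the norms of combinations of the $G_k$.

Apply Lemma 3.2 to the product of the flows (F1). This gives a composition $\Psi(x,\mathbf t,\tau)$ of a fixed number $N_0$ of flows, whose Jacobian minors in $\mathbf t$ are $O(M(x,\tau))$, as are their derivatives. Around each of the finitely many points in Lemma 3.2(b), take a small $d$-dimensional box $R$ in the corresponding coordinate directions, with the other coordinates fixed. The sets
$$B_R(x,\tau)=\Psi(x,R,\tau)$$
are flow boxes of length $N_0$, and $|B_R(x,\tau)|\le CM(x,\tau)$.

For each $(x,\tau)$ there is an $R$ on which the Jacobian of $\Psi$ is comparable to $M(x,\tau)$. Call the first such box $B(x,\tau)$. By (C) and the area formula,
$$|B(x,\tau)|\sim M(x,\tau),\qquad\frac1{|B(x,\tau)|}\int_{B(x,\tau)}|g|\le C\sum_R\int_R|g(\Psi(x,\mathbf t,\tau))|\,d\mathbf t. \tag{5.1}$$

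Let $U_0$ be a ball of radius $Cr$ which contains the supports of all functions $F(\zeta)f$ and $F(\zeta)^*f$. A *test functional at scale $\tau$* is one of the form
$$\Lambda(G)=\frac{\langle G1_{B_R(x,\rho\tau)},\,1_{B_{R'}(x',\rho\tau)}\rangle}{M(x,\rho\tau)+M(x',\rho\tau)},\qquad x,x'\in U_0,\quad0<\rho\le1.$$
Clearly $|\Lambda(G)|\le C\|G\|$.

We take $N=N_0+\ell$ in Theorem 1.1. If $B$ is a flow box of length $N_0$, then $D_\tau1_B$ is an integral, against a measure of bounded mass, of indicator functions of flow boxes of length $N$ and measure comparable to $|B|$. Therefore
$$|\Lambda(T_\epsilon D_\tau)|\le C\,\mathcal T(\min_j\epsilon_j). \tag{5.2}$$

**Lemma 5.1.** *Let $G=\sum_kc_kG_k$ with all $|c_k|\le1$. If $|\Lambda(G)|\le\sigma$ for every test functional at scale $\tau$, then $\|G\|\le C\sigma^\delta$.*

**Proof.** Let $j\geq1$ and $\rho=2^{-j}$. Write $G=G'+G''$, where $G'$ collects the $G_{k,j'}$ with $j'\le j$. Then $\|G''\|\le C2^{-\delta j}$.

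Let $Pg(x)$ be the average of $g$ over $B(x,\rho\tau)$ for $x\in U_0$, and $0$ for other $x$. By (5.1), $\|P\|\le C$. If $U_{\mathbf t}$ denotes composition with $\Psi(\cdot,\mathbf t,\rho\tau)$, then telescoping gives
$$U_{\mathbf t}-1=\sum_iB_i\,\tau_iX_i,\qquad\|B_i\|\le C\rho.$$
The modules of $F(\zeta)$ and $F(\zeta)^*$ contain the $\tau_iX_i$. So (5.1) and Lemma 3.3(b) give
$$\|(P-1)F(\zeta)\|+\|(P-1)F(\zeta)^*\|\le C\rho^\delta.$$
Combining this with Lemma 4.3(b) and the bound on $G''$, we obtain
$$\|G'-PGP^*\|\le Cj^C2^{-\delta j}. \tag{5.3}$$
By hypothesis, the kernel of $PGP^*$ at $(x,x')$ is at most
$$C\sigma\big(M(x,\rho\tau)^{-1}+M(x',\rho\tau)^{-1}\big). \tag{5.4}$$

We next localize $G'$. Put $\hat\tau_i=\min(2^j\tau_i,r)$. A *step* is one of the maps (F1) or (F3) with parameter $\hat\tau$, or the inverse of such a map. Let $\Omega_L(x)$ be the set of points reached from $x$ in at most $L$ steps. This defines a symmetric relation.

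Fix $L=N_0+\ell+1$. By Lemma 4.3(b), $G'f(x)$ depends only on the values of $f$ on $\Omega_L(x)$. By Lemma 4.1 and (C), $|\Omega_{4L}(x)|\le CM(x,\hat\tau)$. Since $\Omega_L(x)\supset B(x,\hat\tau)$, we get
$$|\Omega_L(x)|\sim|\Omega_{4L}(x)|\sim M(x,\hat\tau).$$
If $x\in\Omega_{3L}(z)$, then $\Omega_L(x)\subset\Omega_{4L}(z)$ and $\Omega_L(z)\subset\Omega_{4L}(x)$. Hence $M(x,\hat\tau)\sim M(z,\hat\tau)$.

Choose a maximal set of points $z_\nu\in U_0$ for which the $\Omega_L(z_\nu)$ are disjoint. The $\Omega_{2L}(z_\nu)$ cover $U_0$. Comparing volumes shows that the sets $\Omega^\nu=\Omega_{3L}(z_\nu)$ have bounded overlap. Consequently
$$\|G'\|\le C\sup_\nu\|1_{\Omega^\nu}G'1_{\Omega^\nu}\|.$$
By (4.4), on $\Omega^\nu$ we have $M(x,\rho\tau)\geq C^{-1}2^{-Cj}|\Omega^\nu|$. So (5.4) gives $\|1_{\Omega^\nu}PGP^*1_{\Omega^\nu}\|\le C2^{Cj}\sigma$. Together with (5.3), this yields
$$\|G\|\le C\big(2^{Cj}\sigma+j^C2^{-\delta j}\big).$$
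Taking $j$ to be a small multiple of $\log(1/\sigma)$ proves the lemma. ∎

**Lemma 5.2.** *There is an integer $\kappa\geq0$ with $(\log 1/s)^\kappa\le C(1+\mathcal T(s))$ such that for all $\tau$ and $\epsilon$, with $e=\min_j\epsilon_j$,*
$$T_\epsilon D_\tau=(\log 1/e)^\kappa\sum_{l\geq1}E_{\tau,l},\qquad\|E_{\tau,l}\|\le C2^{-\delta l}. \tag{5.5}$$
*Each $E_{\tau,l}$ is an integral of operators $F(\zeta)$, with $\zeta$ admissible, against a signed measure of mass at most $Cl^C$.*

**Proof.** Let $k_0$ be the number of terms in (4.8). Let $Z$ be the subanalytic set whose points consist of $\tau$, $\epsilon$, the parameters of $k_0+1$ test functionals $\Lambda_i$ at scale $\tau$, and real numbers $\lambda_i$ with $\sum|\lambda_i|\le1$. Put
$$g_k=\sum_i\lambda_i\Lambda_i(G_k),\qquad E=\sum_ku^kg_k=\sum_i\lambda_i\Lambda_i(T_\epsilon D_\tau).$$
By Lemma 4.3 the $g_k$ are bounded and constructible. By (5.2), $E^*(s)\le C\mathcal T(s)<\infty$. Let $\kappa$ be the integer given by Lemma 3.1. It satisfies the stated bound.

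Now fix $\tau$ and $\epsilon$. By Carathéodory's theorem, the vectors $g=(g_k)$ fill out a bounded symmetric convex set $\mathcal C\subset\mathbb R^{k_0}$. Let $c$ be the vector with entries $u^k(\log 1/e)^{-\kappa}$. Then (3.1) says that
$$\sup_{g\in\mathcal C}\big(c\cdot g-Cl^C|g|_\infty\big)\le Cl^C2^{-l}.$$
By the minimax theorem there is a vector $c^l$ such that
$$|c^l|_1\le Cl^C,\qquad\sup_{g\in\mathcal C}|(c-c^l)\cdot g|\le Cl^C2^{-l}.$$
We take $c^l=c$ for all large $l$, and we set $c^0=0$.

The differences $d^l=c^l-c^{l-1}$ add up to $c$. They satisfy $|d^l|_1\le Cl^C$, and $|\Lambda(\sum_kd_k^lG_k)|\le Cl^C2^{-l}$ for every test functional. Lemma 5.1 therefore gives
$$\Big\|\sum_kd_k^lG_k\Big\|\le C2^{-\delta l}. \tag{5.6}$$
Define
$$E_{\tau,l}=\sum_{j\le l}\sum_kd_k^lG_{k,j}+\sum_{l'<l}\sum_kd_k^{l'}G_{k,l}.$$
Each pair $(l',j)$ occurs in exactly one $E_{\tau,l}$, so the identity in (5.5) holds. The first sum differs from the operator in (5.6) by the terms with $j>l$. Those terms and the second sum are $O(l^C2^{-\delta l})$ by Lemma 4.3(a). The last assertion follows from Lemma 4.3(b). ∎

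**Proof of Theorem 1.1.**

Fix $\epsilon$ and $1<p<\infty$. For $h\in\mathbb Z^\ell$ and $l\geq1$, consider the operators
$$K_\tau=D'_{2^h\tau}E_{\tau,l},\qquad\tau\in\mathcal D,$$
where $K_\tau=0$ if $2^h\tau\notin\mathcal D$. By Lemma 5.2 and Lemma 4.2(c),
$$\|K_\tau\|\le Cl^C\min(2^{-\delta l},2^{-\delta|h|}).$$
So the map $(f_\tau)\mapsto(K_\tau f_\tau)$ has norm at most $C2^{-\delta(l+|h|)}$ on $L^2(\ell^2)$.

By Lemma 4.2(d), both $K_\tau$ and $K_\tau^*$ are dominated by $Cl^C\mathcal M$. Hence for every $1<p_1<\infty$ the same map has norm at most $Cl^C$ on $L^{p_1}(\ell^\infty)$. By duality this also holds on $L^{p_1}(\ell^1)$, and by interpolation on $L^{p_1}(\ell^2)$. Interpolating with the $L^2$ estimate, the norm on $L^p(\ell^2)$ is at most $C_p2^{-\delta_p(l+|h|)}$ for some $\delta_p>0$.

By (4.6) and (5.5),
$$\langle T_\epsilon f,g\rangle=(\log 1/e)^\kappa\sum_{l,h}\sum_\tau\big\langle D'_{2^h\tau}E_{\tau,l}\tilde D_\tau f,\ (\tilde D'_{2^h\tau})^*g\big\rangle.$$
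By Hölder's inequality and (4.7), the inner sum is at most $C_p2^{-\delta_p(l+|h|)}\|f\|_p\|g\|_{p'}$. Summing in $l$ and $h$ gives $A_p(s)\le C_p(\log 1/s)^\kappa$. On the other hand,
$$(\log 1/s)^\kappa\le C(1+\mathcal T(s))\le C(1+A_p(s))\le C(\log 1/s)^{m_0}.$$
This proves (1.3) and shows that $\kappa\le m_0$. ∎

**Proof of Theorem 1.2.**

Since $\mathcal T\le A_p$ for $1\le p\le\infty$, each of (b), (c) and (d) forces $\kappa=0$ in (1.3). This gives (a), which in turn implies the other three.

Assume they hold. By Lemma 4.3(d), for fixed $\tau$ the operator $T_{(s,\dots,s)}D_\tau$ is a polynomial in $\log s$ with operator coefficients, plus an error tending to zero in norm. Since it is bounded, the polynomial is constant. By (4.6) the ranges of the $D_\tau$ span a dense subspace of $L^2$. So $T_{(s,\dots,s)}$ converges strongly on $L^2$. Convergence on $L^p$ follows by interpolation on bounded compactly supported functions. ∎

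**Proof of Theorem 2.1.**

The operators $T_\epsilon$ see only the values of a function on a fixed ball. So $T$ is defined on all $C^1$ functions, and by the Banach–Steinhaus theorem it is continuous from $C^1$ to $L^2$.

The first $d$ factors of $D_\tau$ form a convolution with a compactly supported Lipschitz function. Hence $D_\tau$ maps $L^2$ into $C^1$, and $T_{(s,\dots,s)}D_\tau$ converges weakly to $TD_\tau$. The polynomial in $\log s$ given by Lemma 4.3(d) must therefore be constant, and
$$TD_\tau=\sum_k(\log\tau)^kG_k^0.$$
Here the sum runs over those $k$ which do not involve $\log\epsilon$.

The assumed $L^p$ estimate gives $|\Lambda(TD_\tau)|\le C$ for every test functional. The $G_k^0$ satisfy (a)–(c) of Lemma 4.3, so Lemmas 5.1 and 5.2 apply to them. In Lemma 3.1 we now take $e\equiv\frac12$, so that $\kappa=0$. For $f\in C_c^1$ the series (4.6) converges in $C^1$, and $T$ may be applied to it term by term. The proof of Theorem 1.1 then gives $\|Tf\|_p\le C_p\|f\|_p$ for every $1<p<\infty$. ∎

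## 6. References.

[At] M. Atiyah, *Resolution of singularities and division of distributions*, Comm. Pure Appl. Math. **23** (1970), 145–150.

[BM] E. Bierstone, P. Milman, *Semianalytic and subanalytic sets*, Publ. Math. IHÉS **67** (1988), 5–42.

[BSV] T. Buggenhout, M. Stout, L. Vandebrouck, *Approximating parametric suprema for constructible and power-constructible functions*, arXiv:2602.23126.

[Ch] M. Christ, *The strong maximal function on a nilpotent group*, Trans. Amer. Math. Soc. **331** (1992), 1–13.

[CHKY] Y.-K. Cho, S. Hong, J. Kim, C. W. Yang, *Triple Hilbert transforms along polynomial surfaces*, Integral Equations Operator Theory **65** (2009), 485–528.

[CM1] R. Cluckers, D. J. Miller, *Stability under integration of sums of products of real globally subanalytic functions and their logarithms*, Duke Math. J. **156** (2011), 311–348.

[CM2] R. Cluckers, D. J. Miller, *Lebesgue classes and preparation of real constructible functions*, J. Funct. Anal. **264** (2013), 1599–1642.

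[CNSW] M. Christ, A. Nagel, E. M. Stein, S. Wainger, *Singular and maximal Radon transforms: analysis and geometry*, Ann. of Math. **150** (1999), 489–577.

[CW] R. Coifman, G. Weiss, *Transference methods in analysis*, CBMS Regional Conference Series **31**, Amer. Math. Soc., 1977.

[CWW1] A. Carbery, S. Wainger, J. Wright, *Double Hilbert transforms along polynomial surfaces in $\mathbb R^3$*, Duke Math. J. **101** (2000), 499–513.

[CWW2] A. Carbery, S. Wainger, J. Wright, *Triple Hilbert transforms along polynomial surfaces in $\mathbb R^4$*, Rev. Mat. Iberoamericana **25** (2009), 471–519.

[D] L. van den Dries, *Tame topology and o-minimal structures*, Cambridge University Press, 1998.

[DJ] G. David, J.-L. Journé, *A boundedness criterion for generalized Calderón–Zygmund operators*, Ann. of Math. **120** (1984), 371–397.

[DR] J. Duoandikoetxea, J. L. Rubio de Francia, *Maximal and singular integral operators via Fourier transform estimates*, Invent. Math. **84** (1986), 541–561.

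[G] M. Greenblatt, *Singular integral operators with kernels associated to negative powers of real-analytic functions*, arXiv:1504.03042.

[H] H. Hironaka, *Resolution of singularities of an algebraic variety over a field of characteristic zero I, II*, Ann. of Math. **79** (1964), 109–326.

[K] J. Kim, *Multiple Hilbert transforms associated with polynomials*, Mem. Amer. Math. Soc. **237** (2015); arXiv:1302.1654.

[NSW] A. Nagel, E. M. Stein, S. Wainger, *Balls and metrics defined by vector fields I: basic properties*, Acta Math. **155** (1985), 103–147.

[NW] A. Nagel, S. Wainger, *$L^2$ boundedness of Hilbert transforms along surfaces and convolution operators homogeneous with respect to a multiple parameter group*, Amer. J. Math. **99** (1977), 761–785.

[PY] M. Pramanik, C. W. Yang, *Double Hilbert transform along real-analytic surfaces in $\mathbb R^{d+2}$*, J. London Math. Soc. **77** (2008), 363–386.

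[RS] F. Ricci, E. M. Stein, *Multiparameter singular integrals and maximal functions*, Ann. Inst. Fourier **42** (1992), 637–670.

[SS] E. M. Stein, B. Street, *Multi-parameter singular Radon transforms III: real analytic surfaces*, Adv. Math. **229** (2012), 2210–2238.

[St] B. Street, *Multi-parameter singular Radon transforms I: the $L^2$ theory*, J. Anal. Math. **116** (2012), 83–162.

[TW] T. Tao, J. Wright, *$L^p$ improving bounds for averages along curves*, J. Amer. Math. Soc. **16** (2003), 605–638.

[VW] M. Vitturi, J. Wright, *Multiparameter singular integrals on the Heisenberg group: uniform estimates*, arXiv:1808.10368.

[Z] L. Zhang, *Real analytic multi-parameter singular Radon transforms: necessity of the Stein–Street condition*, arXiv:2103.08706.
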